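\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PV}{\mathrm{PV}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\SB}{\Sigma^B_0}
\newcommand{\Sbz}{\Sigma^b_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\es}[2]{\exists #1\!<\!#2\;}
\newcommand{\as}[2]{\forall #1\!<\!#2\;}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\QED}{\nolinebreak\hspace*{\fill}\ensuremath{\square}\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof that weak arithmetic\\ lacks replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replacement scheme $\BB(\Gamma)$ says that if every member of a short
list of problems from $\Gamma$ has a solution, then a single table holds
solutions to them all. Cook and Thapen showed that $\BB(\SB)$ is unprovable
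in $V^0$, and that $\BB(\Sbz)$ is unprovable in $\PV$ if factoring is hard
for probabilistic polynomial time. We derive both results from one
observation: an element of the model generated by the rows of a nonstandard
table depends on only finitely many rows, so some row can be erased without
losing it. The proof uses no KPT witnessing, no interactive computation and
no universal extension of $V^0$. For $V^0$ it also avoids random
self-reduction and randomized circuits.
\end{abstract}

\section{Introduction}

The subject of this note is the replacement scheme of bounded arithmetic,
\begin{equation}\label{repl1}
\as{i}{|a|}\es{x}{a}\phi(i,x)\ \rightarrow\
\exists w\,\as{i}{|a|}\phi(i,[w]_i).
\end{equation}
Here $|a|$ is the binary length of $a$, $[w]_i$ is entry $i$ of the sequence
$w$ under a standard polynomial time coding, and $\phi$ may have parameters.
The scheme for $\phi\in\Gamma$ is called $\BB(\Gamma)$. Two theories will
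concern us, and we need very little about either.

The first order theory $\PV$ \cite{cookPV,KPT} has symbols for the polynomial
time functions, and is axiomatized by true universal sentences. The class
$\Sbz$ consists of the formulas in the basic language of bounded arithmetic
whose quantifiers are all bounded by lengths. As in \cite{CT}, that language
includes $+$, $\cdot$ and $[w]_i$.

The theory $V^0$ \cite{zambella,CN} has a sort for numbers, with
$0,1,+,\cdot,\le$, and a sort for strings, which are finite sets of numbers.
We write $Z(t)$ for $t\in Z$, and $|Z|$ for the least strict upper bound of
$Z$. In a $\SB$ formula every quantifier is a bounded number quantifier. The
basic axioms of $V^0$ are true universal closures of $\SB$ formulas, and its
comprehension axioms say that $\{u<b:\theta(u)\}$ exists for each $\SB$
formula $\theta$. Replacement takes the form
\begin{equation}\label{repl2}
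\as{i}{m}\exists U\,(|U|<m\wedge\phi(i,U))\ \rightarrow\
\exists W\,\as{i}{m}\phi(i,W_i),
\end{equation}
where $W_i=\{u:W(\ang{i,u})\}$ for the usual pairing function.

We give a new proof of the two main results of Cook and Thapen \cite{CT}.
The first is that $V^0\nvdash\BB(\SB)$. The second is that
$\PV\vdash\BB(\Sbz)$ would yield a probabilistic polynomial time factoring
algorithm.

Their proof applies the KPT witnessing theorem \cite{KPT} to a prenex form of
replacement, and obtains an algorithm that adaptively asks a teacher for
solutions. To do this for $V^0$ they first pass to a universal conservative
extension with symbols for all $\AC$ functions. They then hide an instance of
parity among random instances, simulate the teacher, and derandomize the
resulting circuits. The textbook account in \cite{CN} also goes through KPT
witnessing. So does the recent work of Je\v{z}il and Tsintsilidas \cite{JT},
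who separate $\PV$ from $\PV+\BB(\Sigma^b_1)$ assuming
$\mathrm{NP}\not\subseteq\mathrm{P/poly}$.

We aim for a weaker intermediate statement, which involves no interaction:
\begin{quote}
If replacement is provable, then in every large table of solved problems
there is one solution that can be erased, and its problem efficiently solved
again from what remains.
\end{quote}
In section 2 we obtain this by applying replacement once, inside the model
generated by the rows of the table. One argument serves for both theories,
each in its own language. In section 3 we deduce the result for $V^0$ by
building an ordinary deterministic circuit for parity, and in section 4 we
deduce the result for $\PV$. The only substantial theorem we quote is the
worst-case lower bound for parity, which \cite{CT} also quotes.

Several ingredients are borrowed. The two search problems, and the idea of
exploiting a solution that was never consulted, are from \cite{CT}. Refuting
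collection in a model of definable elements goes back to Paris and Kirby
\cite{PK}, and generated substructures and compactness are also the usual
tools for proving the KPT theorem. Thapen's earlier separation of $\PV$ from
replacement \cite{thapen}, which assumed that RSA is secure, was
model-theoretic too, and went by way of the weak pigeonhole principle. The
covering argument in section 3 is modelled on the construction of advice in
\cite{KPT}, and the use of square roots to factor is Rabin's \cite{rabin}.
Our contribution is the shorter route through erasure. We do not treat the
further results of \cite{CT} on very short sequences and unique replacement.

\section{Witnessing with one row erased}

Let $T$ be $V^0$ or $\PV$. We use one notation for both. For $\PV$, a
``string'' is a number written in binary, and $W_i$ means $[W]_i$. Taking
$a=2^{m-1}$ turns (\ref{repl1}) into (\ref{repl2}), since then $|a|=m$, and
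$U<a$ exactly when $|U|<m$.

An \emph{$m$-table} $X$ is the canonical code of a sequence of $m$ strings
$X_0,\ldots,X_{m-1}$, its \emph{rows}, each of length less than $m$. The
length of $X$ is bounded by a fixed polynomial in $m$. We write $X^{-r}$ for
the table obtained by replacing row $r$ with the empty string.

Call a $\SB$ formula \emph{plain} if string variables occur in it only in
atomic formulas $Z(t)$. Fix a formula $R(m,V,U)$, plain if $T=V^0$ and
quantifier-free if $T=\PV$. When it holds we say that $U$ \emph{solves} $V$,
leaving $m$ understood.

An \emph{operation} is a function of numbers $m,\bar p$ and strings $\bar Z$
of the form
\[
F(m,\bar p,\bar Z)=
\begin{cases}
\{u<p_0:\theta(u,\bar p,\bar Z)\}\text{ with $\theta$ plain},
   & \text{if } T=V^0,\\
t(2^{m-1},\bar p,\bar Z)\text{ with $t$ a $\PV$ term},
   & \text{if } T=\PV.
\end{cases}
\]
Let $M$ be a model of all true sentences in the language of $T$, and let
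$m\in M$ be a nonstandard number. A number in $M$ is \emph{small} if it is
less than $m^c$ for some $c\in\N$. For a set $A$ of strings of small length,
let $\cl(A)$ be the set of all values $F(m,\bar p,\bar Z)$, where $F$ is an
operation, $\bar p$ are small and $\bar Z$ are from $A$. If $T=V^0$ we take
the small numbers as the number sort of $\cl(A)$.

The following lemma is routine.

\begin{lemma}\label{hull}
The set $\cl(A)$ contains $A$ and is closed under operations with small
$\bar p$. It is a substructure of $M$ and a model of $T$, and $R$ has the
same meaning in it as in $M$.
\end{lemma}

\Proof
For $\PV$, $\cl(A)$ is the substructure generated by $A$, $2^{m-1}$ and the
small numbers. The claims follow because $\PV$ is universal and $R$ is
quantifier-free.

For $V^0$, each $Z\in A$ equals $\{u<|Z|:Z(u)\}$. Closure holds because a
plain formula stays plain when we replace each $Z(t)$ by a definition
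$t<p_0\wedge\theta(t,\ldots)$ of $Z$. The small numbers form an initial
segment closed under $+$ and $\cdot$, and all strings in $\cl(A)$ have small
length. So $\cl(A)$ is a substructure which agrees with $M$ on $\SB$
formulas, and hence satisfies the basic axioms. Comprehension follows from
closure, since a $\SB$ formula with parameters becomes plain when we write
out string equalities bit by bit and treat each $|Z|$ as a number parameter.
\QED

\begin{theo}\label{erase}
Suppose $T$ proves replacement for the formula $R(m,Y_i,U)$. Then there is a
function $L$, whose values are lists of strings, with the following property.
For all large enough $m$, if $X$ and $Y$ are $m$-tables and $X_i$ solves
$Y_i$ for every $i<m$, then there is an $r<m$ such that
\begin{equation}\label{recover}
\text{some string in } L(m,Y,X^{-r}) \text{ solves } Y_r.
\end{equation}
If $T=V^0$, then $L$ has circuits of constant depth and size polynomial in
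$m$. If $T=\PV$, then $L$ is computable in time polynomial in $m$.
\end{theo}

\Proof
First let $M$ and $m$ be nonstandard as above, and let $X,Y\in M$ be
$m$-tables such that every $X_i$ solves $Y_i$. Consider
\[
K=\cl(\{Y\}\cup\{X_i:i<m\}).
\]
This is a model of $T$ in which every $Y_i$ has a solution of length less
than $m$. By replacement there is a $W\in K$ such that every $W_i$ solves
$Y_i$.

The operation that produces $W$ uses only finitely many of the rows $X_i$.
As $m$ is nonstandard, there is a row $r$ that it does not use. Extracting a
row is an operation, so $\cl(\{Y,X^{-r}\})$ contains all the rows that were
used, hence $W$, and hence $W_r$. Thus for some operation $F$ and some
$c\in\N$, the model $M$ satisfies the first order statement
\begin{equation}\label{Fc}
\es{r}{m}\es{\bar p}{m^c}\ F(m,\bar p,Y,X^{-r})\text{ solves }Y_r.
\end{equation}

Now regard $m,X,Y$ as new constants. We have shown that the following are
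jointly inconsistent: all true sentences; $m>k$ for each $k\in\N$; ``$X$ and
$Y$ are $m$-tables and every $X_i$ solves $Y_i$''; and the negations of all
the statements (\ref{Fc}). By compactness there are finitely many pairs
$(F,c)$ such that, in the standard model, for all large $m$ and all such $X$
and $Y$, one of these pairs satisfies (\ref{Fc}). Let $L(m,Y,Z)$ list the
values $F(m,\bar p,Y,Z)$ for these pairs and for all $\bar p<m^c$.

The list has polynomially many entries. For $\PV$ each is computable in
polynomial time. For $V^0$ each has polynomially many bits, and each bit is
given by one of finitely many plain formulas, with fixed number arguments of
size polynomial in $m$. Writing the quantifiers as conjunctions and
disjunctions gives a circuit of constant depth and polynomial size in the
bits of $Y$ and $Z$.
\QED

We call row $r$ \emph{recoverable} if (\ref{recover}) holds. Both
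applications use the theorem in the same way. Some row is always recoverable,
so under any distribution on such pairs $X,Y$, some fixed row is recoverable
with probability at least $1/m$.

\section{Erasure in $\mathbf{V^0}$ and parity}

Call a string odd or even according to its number of 1s. We use the theorem
of Ajtai \cite{ajtai} and of Furst, Saxe and Sipser \cite{FSS}: no family of
circuits of constant depth and polynomial size, with $\neg$ gates and
unbounded fan-in $\wedge$ and $\vee$ gates, accepts exactly the odd strings.

\begin{theo}\label{v0}
The scheme $\BB(\SB)$ is not provable in $V^0$.
\end{theo}

\Proof
Suppose that it is, and take $L$ from theorem \ref{erase} for the plain
formula
\[
(U(0)\leftrightarrow V(0))\ \wedge\
\as{j}{m}\bigl(j+2<m\rightarrow
(U(j+1)\leftrightarrow U(j)\oplus V(j+1))\bigr).
\]
Let $n$ be large and put $m=n+1$. Each $V\in\{0,1\}^n$ is solved by the
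string $V^*\in\{0,1\}^n$ of parities of its prefixes, and in any solution $U$
the bit $U(n-1)$ is the parity of $V$.

We claim that for every nonempty set $S\subseteq\{0,1\}^n$ of odd strings,
some circuit accepts at least $|S|/m$ members of $S$ and no even string. Its
depth is bounded by a constant and its size by a polynomial in $n$, both
independent of $S$.

To see this, draw $Y_0,\ldots,Y_{m-1}$ independently and uniformly from $S$,
and put $X_i=Y_i^*$. Some row $r$ is recoverable with probability at least
$1/m$. By averaging we can fix all the $Y_i$ with $i\ne r$ so that row $r$ is
recoverable for at least $|S|/m$ values of $Y_r$. This also fixes $X^{-r}$.
Hard-wire these data into a circuit which, on input $V$, sets $Y_r=V$,
computes $L(m,Y,X^{-r})$, and accepts if some $U$ in the list solves $V$ and
has $U(n-1)=1$. These tests run in parallel in constant depth, so the circuit
is as claimed.

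Start with $S$ the set of all odd strings in $\{0,1\}^n$, and repeatedly
apply the claim and delete from $S$ the strings accepted. Since
$2^n(1-1/m)^{mn}\le(2/e)^n<1$, nothing is left after at most $mn$ steps. The
disjunction of the circuits obtained has constant depth and polynomial size,
and accepts exactly the odd strings. This is a contradiction.
\QED

The same covering works for $\PV$ if we take ``$U$ solves $V$'' to mean that
the assignment $U$ satisfies the propositional formula $V$, let $S$ range
over sets of satisfiable formulas, and accept whenever a solution is found.
It shows that $\PV\vdash\BB(\Sigma^b_1)$ implies
$\mathrm{NP}\subseteq\mathrm{P/poly}$, which is the result of \cite{JT}
mentioned above.

\section{Erasure in PV and factoring}

Even numbers, primes and perfect powers can be dealt with in polynomial time.
So to factor integers it is enough to find a proper factor of an odd $n$ with
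at least two distinct prime divisors. By the Chinese remainder theorem, the
square of a unit modulo such an $n$ has at least four square roots. If
$x^2\equiv v^2$ and $x\not\equiv\pm v \pmod n$, then $n$ divides $(x-v)(x+v)$
but neither factor, so $\gcd(x-v,n)$ is a proper factor of $n$.

\begin{theo}\label{pv}
If $\PV\vdash\BB(\Sbz)$, then integers can be factored in probabilistic
polynomial time.
\end{theo}

\Proof
Take $L$ from theorem \ref{erase} for the equation
\[
[U]_0\cdot[U]_0=[U]_1\cdot[V]_0+[V]_1,
\]
which is a quantifier-free $\Sbz$ formula. If $V$ codes the pair $(n,y)$ and
$U$ solves $V$, then $[U]_0$ is a square root of $y$ modulo $n$.

Given $n$ as above, choose $m$ polynomial in $|n|$, large enough for theorem
\ref{erase} and greater than the length of the code of any pair of numbers
at most $n$. Draw $x_0,\ldots,x_{m-1}$ independently and uniformly from
$\{1,\ldots,n-1\}$. A non-unit gives a factor at once, so we condition on all
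of them being units. Form the $m$-tables with rows
\[
Y_i=(n,\ x_i^2\bmod n),\qquad X_i=(x_i,\ \lfloor x_i^2/n\rfloor),
\]
so that $X_i$ solves $Y_i$. For every $r<m$ and every $U$ in $L(m,Y,X^{-r})$,
test whether $\gcd(x_r-[U]_0,n)$ is a proper factor of $n$.

Some fixed row $r$ is recoverable with probability at least $1/m$. Condition
on $Y$ and $X^{-r}$. These determine the list, and so determine whether row
$r$ is recoverable. If it is, they also determine $v=[U]_0$, where $U$ is the
first solution of $Y_r$ in the list. But $x_r$ is still uniformly distributed
over the four or more square roots of $v^2$ modulo $n$. Hence
$x_r\not\equiv\pm v$ with probability at least $1/2$.

One trial therefore finds a factor with probability at least $1/(2m)$, and
$4m$ independent trials find one with probability at least $1-e^{-2}>2/3$.
\QED

\end{document}
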